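\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\Rea}{\operatorname{Re}}

\title{Exact relations between $p_T$ spectra, anisotropic flow and temperature in a unified description of low and high $p_T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transverse momentum ($p_T$) spectra in heavy-ion collisions mix local motion with collective flow. Gupta and Jena described their soft and hard parts by one Pearson distribution and found an empirical linear relation with elliptic flow. Models that include flow explicitly usually fit an assumed velocity profile. We extend the Pearson description to an arbitrary boost-invariant flow and separate the two kinds of motion exactly. On the two standard freeze-out surfaces, the spectra of two species fix a linear, parameter-free map between their flow coefficients $v_\ell(p_T)$. This holds for all harmonics, masses and momenta, and for any isotropic local distributions. On a general surface, with resonance decays, a determinant identity takes its place. For the blast-wave surface we also prove that one species cannot in general determine the temperature, whereas two species determine both the Pearson distribution and the distribution of flow velocities, under an explicit condition on the parameters. The results are analytic, and no fit to data is made.
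\end{abstract}

\section{Introduction}
The quark-gluon plasma formed in a heavy-ion collision is observed through the hadrons it leaves behind. To place a collision on the QCD phase diagram one needs a temperature, and the kinetic freeze-out temperature is read from the $p_T$ spectra of these hadrons. Most of them are too soft for perturbation theory, so the reading relies on statistical models.

Two effects complicate it. Hard processes add a power-law tail, and collective expansion shifts the spectrum and makes it anisotropic. The Pearson formalism of Jena and Gupta \cite{JG,GJ} addresses the first effect. Here we include the second without choosing a velocity profile. The method is to take moments of the spectrum in which the local distribution and the flow appear as separate factors. Cancelling the first factor relates the flow coefficients of different hadrons. Cancelling the second gives a thermometer that does not depend on the flow.

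\section{Theoretical description of $p_T$-spectra with flow}
A static source with momentum distribution $f(E)$ has a midrapidity invariant yield proportional to $m_Tf(m_T)$. The Boltzmann-Gibbs choice $f\propto e^{-E/T}$ has no power-law tail. Tsallis statistics \cite{Tsallis,CW} supplies one:
\begin{equation}
f(E)\propto(1+E/b)^{-\nu},\qquad b=\frac{T}{q-1},\qquad \nu=\frac{q}{q-1},\qquad q>1 .
\label{eq:tsallis}
\end{equation}
The Pearson form \cite{JG,GJ,GMJJ} contains a further factor for hard processes,
\begin{equation}
\frac{1}{2\pi p_T}\frac{d^2N}{dp_T\,dy}=B\,(1+p_T/p_0)^{-n}(1+p_T/b)^{-\nu}.
\label{eq:pearson}
\end{equation}
It fits charged-hadron spectra over a wider range, and one fitted parameter was seen to vary linearly with $v_2$ \cite{GJ}. However, Eq.~(\ref{eq:pearson}) contains no mass, velocity or azimuth, so no relation with flow can be derived from it.

Flow is explicit in the blast-wave model \cite{SSH,Huo,RL} and its Tsallis version \cite{Tang}. Recent fits let $q$ depend on the species \cite{TX}, or add Tsallis and power-law terms to describe spectra and $v_2$ at all measured $p_T$ \cite{Grig}. All of these assume a profile, although different pictures of the expansion can fit the same data \cite{Alam}. Closest to our work, Guillen and Ollitrault \cite{GO} allow an arbitrary velocity distribution. They fit it numerically to azimuthally averaged spectra, using thermal distributions at a chosen temperature and an approximate freeze-out formula. The known mass scalings are asymptotic, like those of Borghini and Ollitrault for slow and fast particles \cite{BO}, or phenomenological \cite{Lacey,RKM}. To our knowledge, the exact relations and the uniqueness theorem below are new.

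\paragraph{Local distribution.}
We write the Pearson distribution in terms of the energy $E=p\cdot u$ in the frame of a fluid cell with four-velocity $u$:
\begin{equation}
f(E)\propto(1+E/p_0)^{-n}(1+E/b)^{-\nu},\qquad p_0>0 .
\label{eq:cov}
\end{equation}
It reduces to Eq.~(\ref{eq:tsallis}) at $n=0$. It is also thermodynamically consistent in the sense of \cite{CW}. To see this, hold $p_0/T$ fixed and insert a chemical potential $\mu<m$, so that $f=\Phi((E-\mu)/T)$. The pressure $\Pi=T\int d^3p\int_{(E-\mu)/T}^\infty\Phi(z)\,dz$ then obeys
\[
\partial_\mu\Pi=\int d^3p\,f,\qquad T\,\partial_T\Pi=\Pi+\int d^3p\,(E-\mu)f ,
\]
which are the density and Euler relations.

Results 1 and 2 need much less than Eq.~(\ref{eq:cov}). Each species $h$, of mass $m_h>0$, may have its own continuous distribution $f_h\ge0$, not identically zero, with
\begin{equation}
f_h(E)=O(E^{-\kappa}),\qquad\kappa>5 .
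\label{eq:tail}
\end{equation}
Degeneracy factors are absorbed in $f_h$, which is the same in every cell. This allows quantum statistics and species-dependent $T$, $q$, $p_0$ and $n$. It also allows the literal form of Eq.~(\ref{eq:pearson}), read as $Ef(E)$ with $p_T$ replaced by $\sqrt{E^2-m^2}$.

\paragraph{Flow.}
We use the metric $(+,-,-,-)$, put $x=p_T/m=\sinh r$, and write
\begin{align*}
w=p/m&=(\cosh r\cosh y,\ \sinh r\cos\phi,\ \sinh r\sin\phi,\ \cosh r\sinh y),\\
u&=(\cosh\rho\cosh\eta,\ \sinh\rho\cos\psi,\ \sinh\rho\sin\psi,\ \cosh\rho\sinh\eta).
\end{align*}
The spectrum is the Cooper-Frye integral \cite{CF}, $F_h=dN_h/(dy\,d^2p_T)=\int d\Sigma\cdot p\,f_h(p\cdot u)$. We assume longitudinal boost invariance, finite transverse size and bounded transverse rapidity $\rho$.

Two surfaces are in common use, and we label them by $j$. For $j=0$, $d\Sigma$ is parallel to $u$, as in \cite{BF}. For $j=1$, freeze-out occurs at constant longitudinal proper time, as in the blast-wave model. Let $\Omega$ be the distribution of the comoving volume $u\cdot d\Sigma/d\eta$ over $(\rho,\psi)$. With $K_h(E)=E^{1-j}f_h(E)$, both cases read
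\begin{equation}
F_h(p_T,\phi)=\int d\Omega(\rho,\psi)\int d\eta\,
\left[\frac{m_T\cosh(y-\eta)}{\cosh\rho}\right]^jK_h(p\cdot u).
\label{eq:model}
\end{equation}
By a \emph{flow} we mean any finite, positive, nonzero measure $\Omega$ of bounded support. No azimuthal symmetry is assumed. For $\ell\ge0$ define
\[
F_{h,\ell}(p_T)=\int\frac{d\phi}{2\pi}\,e^{i\ell\phi}F_h=F_{h,0}(p_T)\,v_{h,\ell}(p_T).
\]
Thus $F_{h,0}$ is the $p_T$ spectrum and $v_{h,\ell}$ is the complex flow coefficient. Brackets $\langle\cdot\rangle_h$ denote an average over the particles of species $h$.

\paragraph{Moments.}
For complex $s$, introduce the weights and moments
\begin{align}
W_\ell(s;x)&=x^\ell\,{}_2F_1\!\left(\frac{\ell+j+1-s}{2},\frac{\ell+j+1+s}{2};\ell+1;-x^2\right),\label{eq:W}\\
M_{h,\ell}(s)&=2\pi\int_0^\infty p_T\,dp_T\,W_\ell(s;p_T/m_h)\,F_{h,\ell}(p_T).\label{eq:M}
\end{align}
They involve only observables and the hadron mass. The idea of absorbing mass effects into harmonics of the Lorentz group is the one behind Nachtmann's moments in deep inelastic scattering \cite{Nacht}. We need three standard facts from harmonic analysis \cite{Helg,Koorn}.

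(i) \emph{Eigenfunctions.} The hyperboloid $w^2=1$, $w^0>0$, has invariant measure $dw=x\,dx\,d\phi\,dy$ and Laplacian
\[
\Delta=\partial_r^2+(\coth r+\tanh r)\partial_r+\sinh^{-2}\!r\;\partial_\phi^2+\cosh^{-2}\!r\;\partial_y^2 .
\]
The function
\begin{equation}
\Psi(w)=(e^y\cosh r)^j\,e^{i\ell\phi}\,W_\ell(s;\sinh r)
\label{eq:Psi}
\end{equation}
is smooth and satisfies $\Delta\Psi=(s^2-1)\Psi$. Indeed, with $W_\ell=Y\sinh^\ell r$ this equation becomes
\[
Y''+[(2\ell+1)\coth r+(2j+1)\tanh r]\,Y'+[(\ell+j+1)^2-s^2]\,Y=0,
\]
which is the hypergeometric equation for Eq.~(\ref{eq:W}) in the variable $-\sinh^2r$. The weights are entire in $s$, and $W_\ell=O(x^{|\Rea s|-j-1+\epsilon})$ at large $x$ for every $\epsilon>0$. For real $s\ge0$ we have $W_0>0$, since Pfaff's transformation gives a series with nonnegative terms:
\[
W_0=(1+x^2)^{-(j+1+s)/2}\,{}_2F_1\!\left(\frac{1-j+s}{2},\frac{1+j+s}{2};1;\frac{x^2}{1+x^2}\right).
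\]

(ii) \emph{Mean values.} Write $w=u\cosh t+e\sinh t$ with $e\cdot u=0$ and $e^2=-1$. Then $E=m\cosh t$ and $dw=\sinh^2t\,dt\,d^2e$. Let a bar denote the average over $e$. Let $d$ be a vector with $d\cdot u=0$, and $\partial_d$ the derivative along it. Then
\begin{equation}
\overline{\Psi}=\chi_s(t)\Psi(u),\qquad
\overline{(d\cdot e)\Psi}=-\frac{\chi_s'(t)}{s^2-1}\,\partial_d\Psi(u),\qquad
\chi_s(t)=\frac{\sinh st}{s\sinh t},
\label{eq:mean}
\end{equation}
with limits understood at $s=0,\pm1$. To verify this, project the eigenvalue equation on spherical harmonics of degree $k=0,1$ about $u$. The two averages solve
\[
Y''+2\coth t\;Y'-k(k+1)\sinh^{-2}\!t\;Y=(s^2-1)Y .
\]
The solutions regular at $t=0$ are multiples of $\chi_s$ for $k=0$, and of $\chi_s'/(s^2-1)=t/3+O(t^3)$ for $k=1$. The constants follow from $\Psi(w)=\Psi(u)+t\,\partial_e\Psi(u)+O(t^2)$ and $\overline{(d\cdot e)e}=-d/3$.

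(iii) \emph{Inversion.} At $s=i\lambda$, Eq.~(\ref{eq:M}) is, up to a constant, the Jacobi transform of $F_{h,\ell}/(\sinh^\ell r\cosh^{2j}r)$ with indices $(\alpha,\beta)=(\ell,j)$. For $\alpha>-1$ and $|\beta|\le\alpha+1$ this transform is an isometry on $L^2(\sinh^{2\alpha+1}r\cosh^{2\beta+1}r\,dr)$, and its Plancherel measure has no discrete part \cite[Sec.~2]{Koorn}. In our normalization the inverse, convergent in $L^2$, is
\begin{equation}
F_{h,\ell}=\frac{(1+x^2)^j}{4\pi^3m_h^2\,\ell!^2}\int_0^\infty\! d\lambda\,\lambda\sinh\pi\lambda\,
\left|\Gamma\!\left(\tfrac{\ell+1+j+i\lambda}{2}\right)\Gamma\!\left(\tfrac{\ell+1-j+i\lambda}{2}\right)\right|^2
W_\ell(i\lambda;x)\,M_{h,\ell}(i\lambda).
\label{eq:inv}
\end{equation}
It applies to our spectra because $p\cdot u\ge e^{-\rho}m_T\cosh(y-\eta)$ implies $F_h=O(m_T^{1-\kappa})$.

\section{Results and Conclusion}
We begin with the two standard surfaces.

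\begin{result}[Exact separation of flow]
Let $j=0$ or $1$, and put $L=\kappa-2+j$. For every flow, every $\ell\ge0$ and $|\Rea s|<L$,
\begin{equation}
M_{h,\ell}(s)=A_h(s)\,U_\ell(s),
\label{eq:fact}
\end{equation}
where, with $G_h(E)=\int_E^\infty K_h(E')\,dE'$,
\begin{equation}
A_h(s)=4\pi m_h^{1+j}\int_0^\infty G_h(m_h\cosh t)\cosh st\,dt,\qquad
U_\ell(s)=\int d\Omega\;e^{i\ell\psi}\,W_\ell(s;\sinh\rho).
\label{eq:AU}
\end{equation}
Hence any two species satisfy
\begin{equation}
M_{2,\ell}(s)=\frac{M_{2,0}(s)}{M_{1,0}(s)}\,M_{1,\ell}(s).
\label{eq:law}
\end{equation}
Equations (\ref{eq:inv}) and (\ref{eq:law}) express the whole function $v_{2,\ell}(p_T)$ as a linear transform of $v_{1,\ell}(p_T)$. Apart from $j$, $\ell$ and the masses, this transform depends only on the two $p_T$ spectra.
\end{result}

\begin{proof}
In Eq.~(\ref{eq:model}), $p\cdot u$ is an even function of $y-\eta$. We may therefore replace $\cosh(y-\eta)$ in the bracket by $e^{y-\eta}$, and integrate over $y$ at $\eta=0$ instead of over $\eta$. Since $d^2p_T\,dy=m^2dw$,
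\[
M_{h,\ell}(s)=m^{2+j}\int\frac{d\Omega}{\cosh^j\rho}\int dw\,K_h(m\,w\cdot u)\,\Psi(w).
\]
The growth bound in (i) and $w^0\le e^\rho\,w\cdot u$ give $\Psi=O(E^{\max(j,\,|\Rea s|-1+\epsilon)})$, uniformly on the support of $\Omega$. Also $K_h=O(E^{1-j-\kappa})$, and the radial part of $dw$ is $O(E\,dE)$. The integral thus converges absolutely for $|\Rea s|<L$.

By Eq.~(\ref{eq:mean}) the inner integral equals
\[
\frac{4\pi}{s}\,\Psi(u)\int_0^\infty K_h(m\cosh t)\sinh t\,\sinh st\,dt .
\]
Now $\Psi(u)=e^{i\ell\psi}W_\ell(s;\sinh\rho)\cosh^j\rho$, and one integration by parts gives Eq.~(\ref{eq:fact}).

It follows that $M_{1,0}M_{2,\ell}=M_{2,0}M_{1,\ell}$. The function $M_{1,0}=A_1U_0$ is analytic in the strip and positive for $0\le s<L$. Its zeros are therefore isolated, and they are removable singularities of Eq.~(\ref{eq:law}).
\end{proof}

The simplest case needs no special functions. At $s=j+3$ the weights are $W_2=x^2$ and $W_0=1+(j+2)x^2$. With $u_T=\sinh\rho$, we obtain a linear relation between elliptic flow and the spectrum:
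\begin{equation}
\boxed{\ \langle p_T^2\,v_2\rangle_h=R\,\big[m_h^2+(j+2)\langle p_T^2\rangle_h\big],\qquad
R=\frac{\int d\Omega\,u_T^2\,e^{2i\psi}}{\int d\Omega\,[1+(j+2)u_T^2]}\ }
\label{eq:simple}
\end{equation}
The slope $R$ is the same for all hadrons and does not depend on $T$, $q$, $p_0$ or $n$. In a blast wave, for example, $\langle p_T^2v_2\rangle/(m^2+3\langle p_T^2\rangle)$ is equal for primary pions, kaons and protons. A violation could not be repaired by changing the profile, or by giving each species its own $q$.

Equation (\ref{eq:fact}) is linear in $\Omega$. These relations therefore survive an average over events with fluctuating flow, provided $f_h$ does not fluctuate. When the thermal velocities vanish, $A_h$ becomes independent of $s$, and $v_\ell$ is a universal function of $p_T/m$. This is the scaling found for slow particles in \cite{BO}.

We next remove the restriction on the surface and include resonance decays. Write $d\Sigma=\sigma\,d\xi\,d\eta$, where $\xi$ labels the transverse cells, $d\xi$ is a finite measure, and the vector $\sigma$ is bounded at $\eta=0$. We assume a positive total volume $\int d\xi\,\sigma\cdot u$. As shown in \cite{MFGT}, the spectrum after isotropic decays is
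\begin{equation}
F_h=\int d\Sigma\cdot\big[E\,u\,f_h^{\parallel}(E)+(p-Eu)\,f_h^{\perp}(E)\big],
\label{eq:decay}
\end{equation}
where the two scalar functions do not depend on the surface or the flow. We assume that both are bounded and obey Eq.~(\ref{eq:tail}). For primary hadrons $f_h^\parallel=f_h^\perp=f_h$.

\begin{result}[Arbitrary surface, with decays]
Use the weights with $j=0$. For $|\Rea s|<\kappa-2$,
\begin{equation}
M_{h,\ell}(s)=A_h^\parallel(s)\,U_\ell^\parallel(s)+A_h^\perp(s)\,U_\ell^\perp(s),
\label{eq:two}
\end{equation}
where the $A$'s are independent of $\ell$, the surface and the flow, and the $U$'s are independent of the species. Hence any three species, in two event classes $c,c'$ with the same local distributions, satisfy
\begin{equation}
\det\begin{pmatrix}
M^{c}_{1,0}&M^{c'}_{1,0}&M^{c}_{1,\ell}\\[2pt]
M^{c}_{2,0}&M^{c'}_{2,0}&M^{c}_{2,\ell}\\[2pt]
M^{c}_{3,0}&M^{c'}_{3,0}&M^{c}_{3,\ell}
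\end{pmatrix}=0 .
\label{eq:det}
\end{equation}
Moreover, for all primary hadrons in one event class the points
$\big(\langle p_T^2\rangle_h/m_h^2,\ \langle p_T^2v_2\rangle_h/m_h^2\big)$
lie on one straight line.
\end{result}

\begin{proof}
Split $\sigma=(\sigma\cdot u)u+d$ with $d\cdot u=0$. The integrand of Eq.~(\ref{eq:decay}) becomes
\[
m\,(\sigma\cdot u)\cosh t\;f_h^\parallel+m\,(d\cdot e)\sinh t\;f_h^\perp .
\]
For $j=0$, $\Psi$ is independent of $y$, so we again trade the $\eta$ integral for a $y$ integral at $\eta=0$. The convergence estimate is unchanged. The two identities in Eq.~(\ref{eq:mean}) give Eq.~(\ref{eq:two}) with
\begin{align*}
A_h^\parallel&=4\pi m^3\int_0^\infty f_h^\parallel\,\chi_s\cosh t\,\sinh^2t\,dt, &
U_\ell^\parallel&=\int d\xi\,(\sigma\cdot u)\,\Psi(u),\\
A_h^\perp&=4\pi m^3\int_0^\infty f_h^\perp\,\frac{\chi_s'}{s^2-1}\,\sinh^3t\,dt, &
U_\ell^\perp&=-\int d\xi\,\partial_d\Psi(u).
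\end{align*}
Each column of Eq.~(\ref{eq:det}) is a combination of the two vectors $(A_h^\parallel)$ and $(A_h^\perp)$, so the determinant vanishes.

For primary hadrons, let $n_h=\int d^3p\,f_h$ and $\delta_h=\int d^3p\,f_h\,|\mathbf p|^2/(n_hm_h^2)$, both in the rest frame. At $s=1$ and $\ell=0$ we have $\Psi=1$, so the yield is $n_hU_0^\parallel(1)$. At $s=3$ we have $\chi_3=1+\frac43\sinh^2t$, so $A_h^\parallel=n_h(1+\frac43\delta_h)$ and $A_h^\perp=\frac13n_h\delta_h$. Dividing by the yield shows that $\langle1+2x^2\rangle_h$ and $\langle x^2v_2\rangle_h$ are affine functions of the single number $\delta_h$, with coefficients common to all species.
\end{proof}

Unless its upper left $2\times2$ minor vanishes identically, Eq.~(\ref{eq:det}) can be solved for $M^c_{3,\ell}$. Equation (\ref{eq:inv}) then gives $v_\ell(p_T)$ of the third species from spectra and the flow coefficients of two reference species. If $\sigma$ is parallel to $u$, then $U_\ell^\perp=0$, so Eqs.~(\ref{eq:law}) and (\ref{eq:simple}) with $j=0$ remain exact after decays. In general both terms are needed: by Eq.~(\ref{eq:simple}), a blast wave with $R\ne0$ violates the $j=0$ relation between any two species with different $\langle p_T^2\rangle/m^2$.

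We finally turn to the temperature, for primary hadrons on the blast-wave surface $j=1$. By Eq.~(\ref{eq:fact}), the ratio $M_{1,0}/M_{2,0}=A_1/A_2$ is independent of the flow. For example, $W_0(2;x)=1$ and $\chi_4/\chi_2=1+2\sinh^2t$, so the values $s=4$ and $s=2$ give
\begin{equation}
\frac{1+3\langle p_T^2\rangle_1/m_1^2}{1+3\langle p_T^2\rangle_2/m_2^2}=\frac{1+2\delta_1}{1+2\delta_2}.
\label{eq:thermo}
\end{equation}
The left side is a property of the spectra, and the right side involves only the local distributions.

To ask whether the spectra fix $f$ completely, we allow a class of competitors much wider than the Pearson family. Let $\mathcal C$ consist of the positive functions
\[
f(E)=E^{-\kappa}P(1/E),\qquad \kappa>5,\quad P(0)>0,
\]
with $P$ holomorphic in a neighbourhood of the half-plane $\Rea z\ge0$ and bounded on that half-plane. Equation (\ref{eq:cov}) belongs to $\mathcal C$ if $\kappa=n+\nu>5$, with $P(z)\propto(z+1/p_0)^{-n}(z+1/b)^{-\nu}$. So does any finite product of such factors with total exponent above $5$.

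\begin{result}[One species is not enough, two are]
Let $j=1$.

\emph{(a)} Fix a mass $m$ and $1<q<5/4$. For any two temperatures $T,T'>(q-1)m$ there are flows $\Omega,\Omega'$ such that the distributions (\ref{eq:tsallis}) with $(T,\Omega)$ and $(T',\Omega')$ give the same spectrum and the same $v_\ell$, for all $\ell$ and all $p_T$.

\emph{(b)} Let two species with $m_1\ne m_2$ share a flow $\Omega$ and have $f_h=g_hf$, with constants $g_h>0$ and $f\in\mathcal C$. Suppose that $f$ is the Pearson distribution (\ref{eq:cov}) with
\begin{equation}
0\le n\le\frac{q}{q-1},\qquad m_1,m_2\le\frac{T}{2(q-1)} .
\label{eq:cond}
\end{equation}
If any $\tilde f\in\mathcal C$, flow $\tilde\Omega$ and constants $\tilde g_h>0$ reproduce both $p_T$ spectra, then $\tilde f\propto f$, and the two flows have the same normalized distribution of $\rho$. If they also reproduce all $v_\ell(p_T)$ of one species, then $\tilde\Omega\propto\Omega$. For any other $f\in\mathcal C$ and any $m_1$, the same conclusions hold for all but countably many $m_2$.
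\end{result}

For pions and kaons, the mass condition in Eq.~(\ref{eq:cond}) is met when $T/(q-1)\ge1$~GeV.

\begin{proof}[Proof of (a)]
Here $L=\nu-1>4$. Define $t_b>0$ by $\cosh t_b=b/m$, so that $G(m\cosh t)\propto(\cosh t+\cosh t_b)^{-L}$. We use the identity
\begin{equation}
\int_{-t_b}^{t_b}\frac{(\cosh t_b-\cosh t')^{L-1}}{[1+\cosh(t-t')]^{L}}\,dt'
=\frac{\Gamma(L)^2}{\Gamma(2L)}\,\frac{2^L\sinh^{2L-1}t_b}{(\cosh t+\cosh t_b)^L}.
\label{eq:conv}
\end{equation}
To check it, put $X=e^t$ and $v=e^{t'}$. The left side becomes
\[
2X^L\int_{e^{-t_b}}^{e^{t_b}}\frac{[(e^{t_b}-v)(v-e^{-t_b})]^{L-1}}{(X+v)^{2L}}\,dv
=\frac{\Gamma(L)^2}{\Gamma(2L)}\,\frac{2X^L(2\sinh t_b)^{2L-1}}{[(X+e^{t_b})(X+e^{-t_b})]^L}
\]
by Feynman's parameter formula, and this equals the right side. Taking the two-sided Laplace transform of the convolution (\ref{eq:conv}) gives
\[
A(s)\propto A_*(s)H_b(s),\qquad H_b(s)=\int_0^{t_b}(\cosh t_b-\cosh t)^{L-1}\cosh st\,dt,
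\]
where $A_*(s)=\int_0^\infty(1+\cosh t)^{-L}\cosh st\,dt$ does not depend on $T$.

The factor $H_b$ can be moved into the flow. Given any flow $\Omega_0$, define a measure $S_b\Omega_0$ by its action on test functions $Z$:
\[
\int Z\,d(S_b\Omega_0)=\int\frac{d\Omega_0(\rho,\psi)}{\cosh\rho}\int du'\,
(\cosh t_b-u\cdot u')_+^{L-2}\;e^{\eta'}\cosh\rho'\;Z(\rho',\psi').
\]
Here $u$ has $\eta=0$, $du'$ is the invariant measure, and $(\cdot)_+$ is the positive part. This measure is positive and finite. Its support is bounded because $\cosh(\rho-\rho')\le u\cdot u'$. So it is a flow.

Take $Z=e^{i\ell\psi'}W_\ell(s;\sinh\rho')$, apply Eq.~(\ref{eq:mean}) and integrate by parts:
\[
U_\ell[S_b\Omega_0]=\frac{4\pi}{L-1}\,H_b\;U_\ell[\Omega_0].
\]
With $b'=T'/(q-1)$, both $(T,S_{b'}\Omega_0)$ and $(T',S_b\Omega_0)$ have moments proportional to $A_*H_bH_{b'}U_\ell[\Omega_0]$. The constants are positive and independent of $s$ and $\ell$. Rescaling one volume makes the moments equal, and Eq.~(\ref{eq:inv}) makes all $F_{h,\ell}$ equal.
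\end{proof}

\begin{proof}[Proof of (b)]
\emph{Step 1: poles of the moments.} Let $P(z)=\sum P_kz^k$ near $0$, and $L=\kappa-1$. For large $E$,
\[
G(E)=\int_E^\infty f=\sum_{k\ge0}c_kE^{-L-k},\qquad c_k=\frac{P_k}{L+k}.
\]
Normalize $f$ and $\tilde f$ so that $c_0=\tilde c_0=1$. With $z=2e^{-t}/m$ we have $m\cosh t=(1+m^2z^2/4)/z$. For large $t$ this gives the convergent series
\begin{equation}
G(m\cosh t)=\sum_{k\ge0}\gamma_k(m)\,z^{L+k},\qquad
\gamma_k(m)=\sum_{0\le i\le k/2}c_{k-2i}\binom{-L-k+2i}{i}\Big(\frac m2\Big)^{2i}.
\label{eq:gamma}
\end{equation}
Integrate the large-$t$ part of Eq.~(\ref{eq:AU}) term by term. This continues $A_h$ meromorphically to $\Rea s>0$, with at most simple poles at $s=L+k$ and residues
\[
-2\pi g_hm_h^2\,(2/m_h)^{L+k}\,\gamma_k(m_h).
\]
The function $U_0$ is entire because the flow is bounded, and it is positive for $s\ge0$ by (i). The first pole of $M_{h,0}$ is therefore at $s=L$, so $\tilde L=L$. Equating the residues of the two models at $L+k$, and dividing by those at $L$, gives
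\begin{equation}
\gamma_k(m_h)=\Lambda_k\,\tilde\gamma_k(m_h)\quad(h=1,2),\qquad
\Lambda_k=\frac{\tilde U_0(L+k)\,U_0(L)}{U_0(L+k)\,\tilde U_0(L)} .
\label{eq:res}
\end{equation}

\emph{Step 2: the two masses give distinct equations.} We claim that
\begin{equation}
\gamma_k(m_1)\ne\gamma_k(m_2)\qquad\text{for all even }k\ge2 .
\label{eq:sep}
\end{equation}
For any $f\in\mathcal C$ and even $k$, $\gamma_k$ is a polynomial of degree exactly $k$ in $m$. Given $m_1$, the claim thus fails for at most countably many $m_2$.

Under Eq.~(\ref{eq:cond}) it never fails. Feynman's formula gives $G(E)=\mathbb E\,(E+a)^{-L}$, where $a=\theta p_0+(1-\theta)b$. The average $\mathbb E$ is over $\theta\in(0,1)$ with density proportional to $\theta^{n-1}(1-\theta)^{\nu-1}$, and $\theta=0$ if $n=0$. Hence
\[
\sum_k\gamma_k(m)z^k=\mathbb E\,(1+az+m^2z^2/4)^{-L}.
\]
Differentiate in $m^2$ and use the generating function of the Gegenbauer polynomials. For even $k\ge2$,
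\[
\frac{\partial\gamma_k}{\partial m^2}=-\frac L4\Big(\frac m2\Big)^{k-2}\,\mathbb E\,C(a/m),\qquad C=C^{(L+1)}_{k-2}.
\]
These polynomials satisfy $|C(X)|\le C(1)$ on $[-1,1]$ and $C(X)\ge C(1)>0$ for $X\ge1$ \cite{Szego}. Therefore
\[
\mathbb E\,C(a/m)\ge C(1)\,[\,2\Pr(a\ge m)-1\,].
\]
Let $m\le b/2$. If $n=0$, the probability is $1$. If $0<n\le\nu$, the density at $\theta<1/2$ is at least that at $1-\theta$, so $\Pr(\theta\le1/2)\ge1/2$. Since $p_0>0$, we have $a>b/2$ on $[0,1/2]$ and slightly beyond, so $\Pr(a\ge m)>1/2$. Thus $\gamma_k$ decreases strictly on $(0,b/2]$, which proves Eq.~(\ref{eq:sep}).

\emph{Step 3: even coefficients.} Let $k\ge2$ be even, and suppose $c_i=\tilde c_i$ for all even $i<k$. By Eq.~(\ref{eq:gamma}), $\gamma_k(m)-\tilde\gamma_k(m)=c_k-\tilde c_k$ is independent of $m$. Subtracting the two equations (\ref{eq:res}) gives
\[
(1-\Lambda_k)\,[\gamma_k(m_1)-\gamma_k(m_2)]=0 .
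\]
So $\Lambda_k=1$ and $c_k=\tilde c_k$. By induction, $D=P-\tilde P$ is odd near $z=0$.

\emph{Step 4: the whole distribution.} The function $D(z)+D(-z)$ is holomorphic near the imaginary axis and vanishes near $0$. It therefore vanishes near the whole axis. Setting $D(z)=-D(-z)$ for $\Rea z<0$ extends $D$ to a bounded entire function. By Liouville's theorem $D\equiv D(0)=0$, so $\tilde f=f$.

\emph{Step 5: the flow.} Equation (\ref{eq:fact}) now gives $\tilde g_h\tilde U_0=g_hU_0$, first in the strip and then for all $s$. At $s=\ell+2+2k$, the weight $W_\ell$ is $x^\ell$ times a polynomial of degree exactly $k$ in $x^2$. With $\ell=0$, the measures $g_h\Omega$ and $\tilde g_h\tilde\Omega$ therefore have the same moments of $u_T^2$. If all $v_{h,\ell}$ agree, they also have the same integrals of $u_T^{\ell+2k}e^{\pm i\ell\psi}$, and these functions span the polynomials in $(u_x,u_y)$. Measures of bounded support are determined by their moments, which proves both statements.
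\end{proof}

Once $f$ is known, its parameters follow from the poles and residues of
\[
-\frac{f'(E)}{f(E)}=\frac{n}{E+p_0}+\frac{\nu}{E+b}.
\]
For $0<n<\nu$ and $p_0\ne b$ this fixes $p_0$, $n$, $q=\nu/(\nu-1)$ and $T=b/(\nu-1)$, the thermal factor being the one with the larger exponent. Within the Tsallis family it fixes $T$ and $q$.

These results have definite limits. They assume boost invariance and a local distribution that is isotropic and uniform over the surface, so shear corrections are excluded. The hard tail is part of that distribution, as the unified formalism proposes, and moves with the same flow. A tail shaped by path-dependent energy loss need not obey the relations. Result 3 concerns uniqueness for exact spectra and does not bound the effect of measurement errors. We have not compared with data and make no claim about fit quality. Our linear relations compare species, and they do not derive the particular line fitted in \cite{GJ}.

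In summary, the Pearson description extends to massive hadrons in an arbitrary transverse flow, and keeps its Tsallis limit and its thermodynamic consistency. Its link to anisotropic flow becomes an exact statement, Eq.~(\ref{eq:law}) or Eq.~(\ref{eq:det}), with no fitted parameter. On the blast-wave surface, under the conditions of Result 3, two identified spectra fix the temperature without an assumed profile, while one spectrum in general does not.

\end{document}
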